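\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{parskip}

\newtheoremstyle{standard}{10pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{}
\theoremstyle{standard}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newtheoremstyle{definition}{10pt}{3pt}{}{}{\bfseries}{.}{.5em}{}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\DeclareMathOperator{\Q}{\mathbf{Qcoh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

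\title{A short proof that projective schemes are tensorial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent Martin Brandenburg (\cite{Bra1}) proved that a projective scheme $X$ over a ring is \emph{tensorial}: for any scheme $Y$ over that ring, pullback identifies morphisms $Y \to X$ with cocontinuous tensor functors $\Q(X) \to \Q(Y)$. We give a short proof, based on the fact that inverting a section of a line bundle is a sequential colimit. It needs no finiteness conditions and applies whenever $X$ is covered by affine non-vanishing loci of sections of line bundles. \end{abstract}

\section*{Introduction}

By a theorem of Jacob Lurie (\cite{Lur}), morphisms to a geometric stack $X$ correspond to those cocontinuous tensor functors on $\Q(X)$ which satisfy a flatness condition called tameness. Martin Brandenburg (\cite{Bra1}, 5.5) showed that this condition can be dropped when $X$ is a projective scheme over a ring. He deduced this from universal properties of $\Q(\P^n)$ and of closed immersions, using universal cocompletions, presentations of truncated graded modules, Serre's description of coherent sheaves and a base change from $\mathbb{Z}$.

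The result has since been generalized in several ways. Daniel Sch\"appi (\cite{Sch}, 1.3.2) proved that tameness is automatic for Adams stacks. Brandenburg and Alexandru Chirvasitu (\cite{BC}) treated all quasi-compact quasi-separated schemes. Their proof, as streamlined by Jack Hall and David Rydh (\cite{HR}, Section 5), is the simplest earlier one we know, even for projective schemes. Its main step shows that a tensor functor, locally on $Y$, inverts every morphism which is invertible over some affine open $U \subseteq X$. This is done first for ideals, then for monomorphisms by means of colon ideals and approximation by submodules of finite type, and finally for epimorphisms. In \cite{BC} one then factors the functor through $\Q(U)$ using lax tensor adjunctions, and applies the separately proved affine case.

We keep from these papers the plan of localizing on $Y$ and gluing (see also \cite{LT}, Section 3), and simplify the rest in two ways. First, if $j : U \to X$ is the non-vanishing locus of a section $s$ of a line bundle $\L$, then
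\[j_* j^* M = \colim \bigl(M \xrightarrow{s} M \otimes \L \xrightarrow{s} M \otimes \L^{\otimes 2} \xrightarrow{s} \cdots\bigr).\]
A cocontinuous tensor functor preserves the right hand side, and this observation replaces the whole main step above. Secondly, every section of $M$ over $U$ is a \emph{global} section of $j_* j^* M$, so the functor can be applied to it. The resulting formula gives both the morphism $f : Y \to X$ and the isomorphism with $f^*$. No factorization through $\Q(U)$ and no separate affine case are needed.

The colimit formula is classical (compare \cite{Har}, II.5.14). Brandenburg (\cite{Bra2}, Sections 4 and 5) has used a generalization of it, a variant of Deligne's formula, to exhibit $\Q(U)$ as a localization of the tensor category $\Q(X)$. The last step in the proof of Proposition \ref{exist} adapts the argument of Eilenberg and Watts (\cite{Eil}, \cite{Wat}).

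Section 1 fixes notation and lists the textbook facts we use. Section 2 proves the colimit formula. Section 3 treats functors which invert a section with affine non-vanishing locus. Section 4 deduces the theorem by gluing.

\section{Tensor functors}

Let $R$ be any commutative ring. All schemes and their morphisms are over $R$. As in \cite{Bra1}, a \emph{tensor functor} $F : \Q(X) \to \Q(Y)$ is an $R$-linear strong symmetric monoidal functor, and it is \emph{cocontinuous} if it preserves small colimits. We use the unit constraint to identify $F(\O_X)$ with $\O_Y$, and write
\[c : F(M) \otimes F(N) \xrightarrow{\sim} F(M \otimes N)\]
for the other constraint. A \emph{tensor transformation} is a natural transformation which is the identity at $\O_X$ and commutes with $c$. It is not assumed to be invertible. Cocontinuous tensor functors and tensor transformations form the category $\Hom_{c\otimes/R}(\Q(X),\Q(Y))$.

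A global section $m$ of $M \in \Q(X)$ is a morphism $\O_X \to M$, so that $F(m)$ is a global section of $F(M)$. The map $m \mapsto F(m)$ is $R$-linear and natural in $M$. By the naturality of $c$ and the unit axiom, it satisfies
\begin{equation} \label{global}
F(1) = 1, \qquad F(m \otimes n) = c\bigl(F(m) \otimes F(n)\bigr).
\end{equation}
For $F = f^*$ it is the usual pullback of sections.

Colimits and tensor products of quasi-coherent modules commute with restriction to open subsets. Hence, if $F$ is a cocontinuous tensor functor and $V \subseteq Y$ is open, then $F|_V : M \mapsto F(M)|_V$ is again one. We identify $f^*|_V$ with $(f|_V)^*$.

We use two further standard facts.
\begin{enumerate}
\item[(A)] A module $\L$ on a scheme is a line bundle if and only if $\L' \otimes \L \cong \O$ for some module $\L'$ (\cite{Sta}, Section 01CR). Thus tensor functors preserve line bundles.
\item[(B)] Let $U = \Spec(A)$ be open in $X$. Morphisms $f : Y \to X$ with image in $U$ correspond to $R$-algebra homomorphisms $A \to \Gamma(Y,\O_Y)$. For such an $f$ and $M \in \Q(X)$ we have $f^* M = \O_Y \otimes_A \Gamma(U,M)$. Thus $f^* M$ is generated by the sections $f^* m$ with $m \in \Gamma(U,M)$, and morphisms $f^* M \to N$ correspond to $A$-linear maps $\Gamma(U,M) \to \Gamma(Y,N)$.
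\end{enumerate}

\section{Inverting a section}

Let $X$ be a scheme and $s : \O_X \to \L$ a section of a line bundle. Let $X_s$ be the open subset where $s$ generates $\L$, with inclusion $j : X_s \to X$. A morphism $f : Y \to X$ has image in $X_s$ if and only if $f^* s$ is an isomorphism. For $M \in \Q(X)$ put
\[M[s^{-1}] := j_*(M|_{X_s}),\]
and let $\eta_M : M \to M[s^{-1}]$ be the restriction map.

\begin{lemma} \label{tel} The module $M[s^{-1}]$ is quasi-coherent. It is the colimit of
\[M \xrightarrow{\id \otimes s} M \otimes \L \xrightarrow{\id \otimes s} M \otimes \L^{\otimes 2} \xrightarrow{\id \otimes s} \cdots,\]
with $\eta_M$ as the map from the first term. If $X_s$ is affine, then $M[s^{-1}]$ is also the cokernel of a morphism between direct sums of copies of $\O_X[s^{-1}]$. \end{lemma}

\begin{proof} Restricting to $X_s$ and dividing by $s^{\otimes k}$ gives compatible morphisms $M \otimes \L^{\otimes k} \to M[s^{-1}]$. On an affine open $\Spec(B) \subseteq X$ where $\L$ is trivial, $s$ is an element $b \in B$, the module $M$ corresponds to a $B$-module $N$, and $M[s^{-1}]$ is the sheaf associated to
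\[N[b^{-1}] = \colim\bigl(N \xrightarrow{b} N \xrightarrow{b} \cdots\bigr).\]
This proves the first two claims. On the same affine open, $j_* : \Q(X_s) \to \Q(X)$ is restriction of scalars along $B \to B[b^{-1}]$. Hence it preserves direct sums and cokernels. For the last claim, apply it to a free presentation of $M|_{X_s}$. \end{proof}

\begin{cor} \label{inv} Let $F : \Q(X) \to \Q(Y)$ be a cocontinuous tensor functor. If $F(s)$ is an isomorphism, then so is $F(\eta_M)$ for every $M \in \Q(X)$. \end{cor}

\begin{proof} The functor $F$ preserves the colimit in Lemma \ref{tel}, and every transition map $F(\id \otimes s) \cong \id \otimes F(s)$ is an isomorphism. \end{proof}

\section{Affine charts}

In this section we assume that $U := X_s$ is affine, say $U = \Spec(A)$. Since $\Gamma(U,M) = \Gamma(X,M[s^{-1}])$, every $m \in \Gamma(U,M)$ may be regarded as a global section of $M[s^{-1}]$, which we denote by $\overline{m}$. It satisfies $\overline{m}|_U = \eta_M(m)$.

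\begin{prop} \label{exist} Let $F : \Q(X) \to \Q(Y)$ be a cocontinuous tensor functor such that $F(s)$ is an isomorphism. Then $F \cong f^*$ as tensor functors for some morphism $f : Y \to X$. \end{prop}

\begin{proof} By Corollary \ref{inv} we may define
\[\tau : \Gamma(U,M) \to \Gamma(Y,F(M)), \qquad \tau(m) := F(\eta_M)^{-1}\bigl(F(\overline{m})\bigr).\]
This map is $R$-linear and natural in $M$. For a global section $m$ we have $\overline{m|_U} = \eta_M(m)$, so that $\tau(m|_U) = F(m)$. In particular $\tau(1)=1$. We claim that
\begin{equation} \label{mult}
\tau(m \otimes n) = c\bigl(\tau(m) \otimes \tau(n)\bigr)
\end{equation}
for all $m \in \Gamma(U,M)$ and $n \in \Gamma(U,N)$. It suffices to check this after applying the isomorphism $F(\eta_M \otimes \eta_N) \cong F(\eta_M) \otimes F(\eta_N)$. By the naturality of $\tau$ and $c$, doing so replaces $m,n$ by $\overline{m}|_U, \overline{n}|_U$. The claim then becomes (\ref{global}) for the global sections $\overline{m},\overline{n}$.

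Taking $M = \O_X$ in (\ref{mult}) and using the unit axiom, we get $\tau(an) = \tau(a)\tau(n)$ for $a \in A$ and $n \in \Gamma(U,N)$. Thus $\tau : A \to \Gamma(Y,\O_Y)$ is an $R$-algebra homomorphism, and all the maps $\tau$ are $A$-linear with respect to it. By (B) we obtain a morphism $f : Y \to U \subseteq X$ and natural morphisms
\[\theta_M : f^* M \to F(M), \qquad f^* m \mapsto \tau(m).\]
Since the sections $f^* m$ generate $f^* M$, the equations $\tau(1)=1$ and (\ref{mult}) say that $\theta$ is a tensor transformation.

Consider the class of all $M$ for which $\theta_M$ is an isomorphism. It contains $\O_X$, and it is closed under direct sums and cokernels because $f^*$ and $F$ are cocontinuous. It contains $M$ if and only if it contains $M[s^{-1}]$, because both functors invert $\eta_M$ (Corollary \ref{inv}). Hence it contains $\O_X[s^{-1}]$, then every $M[s^{-1}]$ by Lemma \ref{tel}, and therefore every $M$. \end{proof}

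\begin{prop} \label{unique} Let $f,g : Y \to X$ be morphisms with $g(Y) \subseteq U$, and let $\alpha : f^* \to g^*$ be a tensor transformation. Then $f=g$ and $\alpha = \id$. \end{prop}

\begin{proof} As $\alpha$ is natural and $\alpha_{\O_X} = \id$, every global section $m$ of every $M$ satisfies
\begin{equation} \label{fix}
\alpha(f^* m) = g^* m.
\end{equation}
In particular $\alpha(f^* s) = g^* s$ vanishes nowhere. So neither does $f^* s$, which means that $f(Y) \subseteq U$. Both sides of (\ref{fix}) are now defined for all $m \in \Gamma(U,M)$. They still agree, since applying the isomorphism $g^*(\eta_M)$ turns them into $\alpha(f^* \overline{m})$ and $g^* \overline{m}$, and $\overline{m}$ is global.

For $M = \O_X$ this says that $f$ and $g$ induce the same map $A \to \Gamma(Y,\O_Y)$, so that $f=g$ by (B). For general $M$ it then says that $\alpha_M$ fixes a set of generators. \end{proof}

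\section{Tensorial schemes}

\begin{defi}[\cite{Bra1}, 5.1] We say that $X$ is \emph{tensorial} if $f \mapsto f^*$ is an equivalence from the discrete category $\Hom_R(Y,X)$ to $\Hom_{c\otimes/R}(\Q(X),\Q(Y))$ for all $R$-schemes $Y$. \end{defi}

\begin{thm} \label{main} Let $X$ be an $R$-scheme with a family of sections $s_i : \O_X \to \L_i$ of line bundles such that the open subsets $X_{s_i}$ are affine and cover $X$. Then $X$ is tensorial. \end{thm}

\begin{proof} Let $f,g : Y \to X$ be morphisms and $\alpha : f^* \to g^*$ a tensor transformation. Applying Proposition \ref{unique} on each of the open subsets $g^{-1}(X_{s_i})$, which cover $Y$, we get $f=g$ and $\alpha=\id$. This is full faithfulness.

Now let $F : \Q(X) \to \Q(Y)$ be a cocontinuous tensor functor. By (A), each $F(s_i)$ is a section of a line bundle. Let $Y_i \subseteq Y$ be its non-vanishing locus. Since the $X_{s_i}$ cover $X$, the morphisms $\id \otimes s_i : \L_i^{-1} \to \L_i^{-1} \otimes \L_i \cong \O_X$ define a surjection $\bigoplus_i \L_i^{-1} \to \O_X$. By cocontinuity, $F$ maps it to a surjection $\bigoplus_i F(\L_i^{-1}) \to \O_Y$. The $i$th component factors through $\id \otimes F(s_i)$, so it is zero on the fiber at every point outside $Y_i$. Therefore the $Y_i$ cover $Y$.

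Proposition \ref{exist} gives morphisms $f_i : Y_i \to X$ and tensor isomorphisms $\theta_i : f_i^* \to F|_{Y_i}$. On $Y_i \cap Y_k$, full faithfulness applied to $\theta_k^{-1} \theta_i$ shows that $f_i = f_k$ and $\theta_i = \theta_k$. Hence the $f_i$ glue to a morphism $f : Y \to X$, and for each $M$ the $(\theta_i)_M$ glue to an isomorphism $f^* M \to F(M)$. These isomorphisms form a tensor transformation, because they do so on each $Y_i$. \end{proof}

\begin{thm}[Brandenburg] For every ring $R$ and every $n \geq 0$, each closed subscheme $X \subseteq \P^n_R$ is tensorial. \end{thm}

\begin{proof} Apply Theorem \ref{main} to the coordinate sections $x_0,\dotsc,x_n$ of $\O_X(1)$. \end{proof}

\begin{rem} The hypothesis of Theorem \ref{main} holds for every scheme with an ample family of line bundles. It passes to schemes affine over $X$, by pulling back the sections. It also passes to arbitrary disjoint unions, by extending each line bundle trivially and each section by zero. Quasi-compactness plays no role, so that $\Proj R[x_0,x_1,x_2,\dotsc]$ is tensorial as well. This example lies outside the statement of \cite{BC}. Conversely, \cite{BC} covers quasi-compact quasi-separated schemes with too few line bundles for Theorem \ref{main}. \end{rem}

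\begin{rem} The universal property of $\Q(\P^n_R)$ in (\cite{Bra1}, 3.1) allows any cocomplete tensor category as the target. Our argument bypasses that statement and does not reprove it, since we glue over an open covering of $Y$. \end{rem}

\end{document}
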